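\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\str{\mathrm{st}}
\newcommand\PH{\mathcal{P}(H)}

\begin{document}

\title{Tensor products of interval effect algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jen\v{c}ov\'a and Pulmannov\'a conjectured that the tensor product of two
interval effect algebras is the unit interval in the tensor product of
their universal groups. We show that this fails for two finite concrete
logics, and for the three-element chain and a finite orthomodular lattice.
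We also determine the dimension effect algebras, and the projection
lattices of Hilbert spaces, for which it holds whatever the other factor.
\end{abstract}

\section{Introduction}

Let $E$ and $F$ be interval effect algebras, that is, intervals $[0,u]$ of
partially ordered abelian groups, regarded as partial algebras under
addition. They have two tensor products. One of them, $E\otimes F$, is
universal for bimorphisms into arbitrary effect algebras~\cite{Dv}. The
other, which we write $E\boxtimes F$, is the unit interval in the tensor
product of the universal groups of $E$ and $F$, and it plays the same role
among interval effect algebras~\cite{FGB}. There is a comparison morphism
\[\kappa:E\otimes F\rightarrow E\boxtimes F\;,\]
and Jen\v{c}ov\'a and Pulmannov\'a conjectured that the two products always
coincide~\cite[\S5]{JP}. In this paper we disprove the conjecture, and in
two basic families we find all the algebras $E$ that are \emph{flat}, by
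which we mean that $\kappa$ is an isomorphism for every interval effect
algebra $F$.

Our method is to obtain bimorphisms from orthogonality relations on
commutative monoids. It is set up in \S\ref{sec:orth} and applied to graphs
in \S\ref{sec:graphs}. In \S\ref{sec:concrete} we give two finite concrete
logics whose tensor product is not an interval effect algebra. In
\S\ref{sec:dim} we show that a dimension effect algebra is flat if and only
if its morphisms into finite chains vanish on all the elements $y$ for
which $y\oplus y$ is defined. When this condition fails, as it does for the
three-element chain, there is a finite concrete orthomodular lattice $F$
for which $\kappa$ is not even injective. In \S\ref{sec:hilbert} we show
that the projection lattice of a Hilbert space is flat if and only if the
dimension is at most two.

The closest earlier results are positive. The conjecture was proved for two
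divisible effect algebras by Pulmannov\'a~\cite{Pu}, and for two dimension
effect algebras in~\cite{JP}. Lachman~\cite{La} showed that the universal
group of $E\otimes F$ is always the tensor product of the universal groups,
so that the failures found here cannot be detected by these groups.
Closure of interval effect algebras under tensor products is also stated
in~\cite[Prop.\ 2.2]{Ro}; by our examples, that statement is valid for
$\boxtimes$ but not for $\otimes$.

\section{Background}\label{sec:background}

Here we fix our terminology and put the conjecture in the form in which it
will be used. General references are~\cite{BF,DP}.

An \emph{effect algebra} is a partial commutative monoid $(E,\oplus,0)$
with an element $1$, such that for each $a$ there is exactly one $a'$ with
$a\oplus a'=1$, and $a\oplus 1$ is defined only if $a=0$. It is
cancellative, and it is ordered by putting $a\le b$ if $a\oplus c=b$ for
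some $c$. The sum $a\oplus b$ is defined if and only if $a\le b'$. A finite
family is \emph{summable} if its sum is defined, and it is a
\emph{partition} if its sum is $1$. Splitting a term into summands affects
neither summability nor the sum, and a family that lies termwise below a
summable one is summable. We write $na$ for the sum of $n$ copies of $a$.

A map is \emph{additive} if it preserves the sums that are defined, and a
\emph{morphism} is an additive map that preserves $1$. A \emph{bimorphism}
$\beta:E\times F\rightarrow T$ is additive in each variable and satisfies
$\beta(1,1)=1$. If the one-element effect algebra is allowed there is
always a universal bimorphism~\cite{Dv,JM}, written
$(a,b)\mapsto a\otimes b\in E\otimes F$.

A \emph{state} is a morphism into the real unit interval. A set of states
is \emph{order-determining} if, whenever $a\oplus b$ is undefined, it
contains a state $s$ with $s(a)+s(b)>1$. An effect algebra is a
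\emph{concrete logic} if its two-valued states are order-determining;
equivalently, if it is isomorphic to a non-empty family of subsets of a set
that is closed under complements and disjoint unions. We denote by $C_n$
the chain $\{0,1/n,\ldots,1\}$.

The \emph{universal group} $G(E)$ is the abelian group generated by the
elements of $E$ subject to the relations $a+b=a\oplus b$. Every additive
map from $E$ to an abelian group factors through it. The next lemma is a
restatement of results of Bennett and Foulis~\cite{BF}.

\begin{lemma}\label{lem:interval}
An effect algebra $E$ is an interval effect algebra if and only if every
finite family in $E$ whose sum in $G(E)$ is $1$ is a partition. This is the
case if the states of $E$ are order-determining.
\end{lemma}

\begin{proof}
If $E=[0,u]$ then such a family has sum $u$ in the ambient group, and its
partial sums lie in $[0,u]$. Conversely, assume the condition. If
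$\sum a_i=0$ in $G(E)$ then the $a_i$ together with $1$ form a partition,
so all the $a_i$ are $0$. Hence $E$ generates the positive cone of a
partial order on $G(E)$. If $a=b$ in $G(E)$ then $(a,b')$ is a partition,
so $a=b$ in $E$. A family whose sum in $G(E)$ is below $1$ extends to one
with sum $1$, and is therefore summable. Thus $E$ is isomorphic to the
interval $[0,1]$ of $G(E)$.

Now let the states be order-determining, and let $\sum a_i=1$ in $G(E)$.
Then $\sum s(a_i)=1$ for every state $s$, so the partial sums are defined,
by induction. All the states vanish on the complement $c$ of the total
sum, whence $c\oplus 1$ is defined and $c=0$.
\end{proof}

For interval effect algebras $E$ and $F$ we write $a\boxtimes b$ for the
elementary tensors in $G(E)\otimes_{\ZZ}G(F)$. Those with $a\in E$ and
$b\in F$ generate the positive cone of a partial order~\cite{GH}. We put
$E\boxtimes F=[0,1\boxtimes 1]$, and $\kappa$ is the morphism given by
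$\kappa(a\otimes b)=a\boxtimes b$. A \emph{formal partition} is a finite
family of pairs $(a_i,b_i)\in E\times F$ such that
\[\sum_i a_i\boxtimes b_i=1\boxtimes 1\;.\]

\begin{proposition}\label{prop:criterion}
Let $E$ and $F$ be interval effect algebras. The following are equivalent:
\begin{enumerate}
\item $\kappa$ is an isomorphism;
\item $E\otimes F$ is an interval effect algebra;
\item the universal bimorphism, and hence every bimorphism on $E\times F$,
sends formal partitions to partitions.
\end{enumerate}
\end{proposition}

\begin{proof}
($1\Rightarrow 2$) This is clear.

($2\Rightarrow 3$) The map $E\times F\rightarrow G(E\otimes F)$ is additive
in each variable, so it factors through $G(E)\otimes_\ZZ G(F)$. Now apply
(\ref{lem:interval}).

($3\Rightarrow 1$) Given $g\in E\boxtimes F$, write
$g=\sum a_i\boxtimes b_i$ and $g'=\sum c_j\boxtimes d_j$, with all the
pairs in $E\times F$. Together these pairs are a formal partition. Hence
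$\lambda(g)=\bigoplus a_i\otimes b_i$ is defined, and it does not depend on
the expression chosen for $g$, being the complement of
$\bigoplus c_j\otimes d_j$. It follows that $\lambda$ is a morphism, and
$\kappa\lambda$ is the identity. So is $\lambda\kappa$, since it fixes
every $a\otimes b$.
\end{proof}

\section{Orthogonality in commutative monoids}\label{sec:orth}

By (\ref{prop:criterion}), a counterexample amounts to a bimorphism that
fails on some formal partition. We shall obtain the codomains of such
bimorphisms by prescribing their partitions.

\begin{definition}
Let $M$ be a commutative monoid, and $N$ a non-empty subset of $M$. The
\emph{orthogonal image} of $x\in M$ is
\[x^\perp=\{y\in M\mid x+y\in N\}\;,\]
and $x$ is an \emph{event} if $x^\perp\neq\emptyset$. We say that $N$ is
\emph{admissible} if:
\begin{itemize}
\item[(A1)] whenever $x\in N$ and $x+y$ is an event, $y=0$;
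\item[(A2)] whenever $x+z$, $y+z$ and $x+w$ belong to $N$, so does $y+w$.
\end{itemize}
The set of orthogonal images of events is denoted by $\Pi(N)$.
\end{definition}

\begin{proposition}\label{prop:logic}
If $N$ is admissible then $\Pi(N)$ is an effect algebra, with
$x^\perp\oplus y^\perp=(x+y)^\perp$ defined when $x+y$ is an event. A
family $(x_i^\perp)$ is a partition if and only if $\sum x_i\in N$.
\end{proposition}

\begin{proof}
We have $z\in(x+y)^\perp$ if and only if $y+z\in x^\perp$, and
symmetrically, so $(x+y)^\perp$ depends only on $x^\perp$ and $y^\perp$.
Summands of events are events, and thus $\Pi(N)$ is a partial commutative
monoid with zero $0^\perp$. By (A2), two orthogonal images that meet are
equal. In particular the members of $N$ have a common orthogonal image,
which we call $1$, and $x^\perp=1$ if and only if $x\in N$. This gives the
last assertion. It also shows that $x^\perp\oplus y^\perp=1$ if and only if
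$x\in y^\perp$, a condition that determines $y^\perp$. Finally, by (A1),
$1\oplus y^\perp$ is defined only if $y=0$.
\end{proof}

\begin{remark}
This construction is not new. It is the logic of an algebraic test space
in the sense of Foulis and Randall, with multiplicities allowed as
in~\cite{DP94}; see also~\cite{DP}. The relation $x+y\in N$ is the
restriction to singletons of the balanced 2-form $\varphi_N$ on the
quantale $2^M$, and the first step of the proof is an instance of the
passage to its orthogonal quotient~\cite[\S6]{Re}.
\end{remark}

\section{Graphs and effect algebras}\label{sec:graphs}

All our graphs are finite, simple, and regular of some degree $k\ge 3$. The
\emph{star} $\str(s)$ of a vertex $s$ is the sum of the edges at $s$ in the
free commutative monoid on the edges.

The set of stars is admissible. Condition (A1) holds because all the stars
have $k$ edges. In (A2), if the star $x+z$ equals $y+z$ or $x+w$ there is
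nothing to prove. Otherwise $z$ and $x$ have at most one edge each, since
distinct stars share at most one edge, and this contradicts $k\ge 3$.

\begin{definition}
The \emph{logic} $L(\Gamma)$ of a graph $\Gamma$ is $\Pi(N)$, where $N$ is
the set of stars. We identify each edge $e$ with the atom $e^\perp$.
\end{definition}

Thus $L(\Gamma)$ is obtained by pasting Boolean algebras $2^k$, one for
each vertex, with a common atom for each edge. By Greechie's loop
lemma~\cite{Gr}, it is an orthomodular lattice if $\Gamma$ has no cycles of
length $3$ or $4$.

\begin{lemma}\label{lem:matchings}
Let $\Gamma$ have no triangles, and assume that any two edges that are
equal or disjoint belong to a common perfect matching. Then $L(\Gamma)$ is
a concrete logic, and hence an interval effect algebra.
\end{lemma}

\begin{proof}
A perfect matching meets each star once, so counting the edges of an event
that belong to it defines a two-valued state. Let $x$ and $y$ be events
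such that $x+y$ is not an event. In a graph without triangles, distinct
edges that meet pairwise lie in one star. Hence some edge of $x$ is equal
to, or disjoint from, some edge of $y$. A perfect matching through both
gives the value $1$ to $x^\perp$ and to $y^\perp$.
\end{proof}

Next we weight the stars by the elements of a second effect algebra.

\begin{lemma}\label{lem:weighted}
Let $K$ be a partially ordered abelian group, $E$ a subalgebra of an
interval $[0,u]$ of $K$, and $\Gamma$ a graph. In the monoid of functions
from the edges of $\Gamma$ to the positive cone of $K$, let $N(E,\Gamma)$
consist of the functions
\[\hat\alpha=\sum_s\alpha_s\,\str(s)\;,\]
where $\alpha=(\alpha_s)$ is a partition in $E$ indexed by the vertices. If
$N(E,\Gamma)$ satisfies {\rm(A2)} then it is admissible, and
\[\beta(a,x^\perp)=(ax)^\perp\]
defines a bimorphism
$\beta:E\times L(\Gamma)\rightarrow\Pi(N(E,\Gamma))$.
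\end{lemma}

\begin{proof}
The values of each $\hat\alpha$ add up to $ku$, which gives (A1). Fix a
vertex $s$. If $x+z$ is a star then $az+a'\str(s)$ belongs to $(ax)^\perp$.
Hence $ax$ is an event, and $(ax)^\perp$ depends only on $a$ and $x^\perp$.
Additivity in each variable is now immediate, and $\beta(1,1)=1$ because
$u\,\str(s)\in N(E,\Gamma)$.
\end{proof}

\section{Concrete logics}\label{sec:concrete}

Consider the complete bipartite graph $K_{5,5}$, with five red and five
blue vertices. In this section $E$ is $L(K_{5,5})$, and $F$ is the family
of those sets of vertices that have equally many red and blue members.
Both are concrete logics, the first by (\ref{lem:matchings}). The edge
joining the red vertex $i$ to the blue vertex $j$ gives an atom $a_{ij}$ of
$E$, and its set of endpoints is an atom $b_{ij}$ of $F$.

Let $M$ be the free commutative monoid on the pairs consisting of an atom
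of $E$ and an atom of $F$, and let $N_0\subseteq M$ be the set of formal
partitions. We view $x\in M$ as a $5\times 5$ array, by placing $a$ in the
cell $(i,j)$ once for each term $(a,b_{ij})$ of $x$. For permutations
$\rho$ and $\sigma$ of $\{1,\ldots,5\}$ put
\[t_{\rho\sigma}=\sum_{i,j}(a_{\rho(i)\sigma(j)},b_{ij})\;,\]
and let $T$ be the set of all the $t_{\rho\sigma}$.

\begin{lemma}\label{lem:arrays}
\begin{enumerate}
\item $T\subseteq N_0$.
\item If $x\in N_0$ then the entries in each row of $x$ form a star, and so
do those in each column. In particular $x$ has $25$ terms.
\item If $x\in N_0$ has at least $13$ terms in common with a member of $T$
then $x\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In $G(F)$ we have $b_{ij}+b_{11}=b_{i1}+b_{1j}$. Hence
$b_{ij}=r_i+c_j$, where $r_i=b_{i1}$ and $c_j=b_{1j}-b_{11}$. Each star has
sum $1$ in $G(E)$, so
\[\sum_{i,j}a_{\rho(i)\sigma(j)}\boxtimes b_{ij}
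=\sum_i 1\boxtimes r_i+\sum_j 1\boxtimes c_j
=1\boxtimes\sum_i b_{ii}=1\boxtimes 1\;.\]

2. Membership of a given vertex is a two-valued state of $F$. Applying it
to the second factor shows that the entries in the corresponding row or
column have sum $1$ in $G(E)$. They form a star, by (\ref{lem:interval})
and (\ref{prop:logic}).

3. After applying an automorphism of $E$ we may assume that the common
terms are $(a_{ij},b_{ij})$, for $(i,j)$ in a set $W$ of at least $13$
cells. Let $I$ be the set of rows, and $J$ the set of columns, that contain
at least two cells of $W$. Then
\[13\le|W|\le|I|\,|J|+(5-|I|)+(5-|J|)\;.\]
The right-hand side is at most $11$ when $|I|+|J|\le 5$. Hence
$|J|>5-|I|$.

Two edges lie in at most one star. So each row $i\in I$ holds the star of
the red vertex $i$, and each column $j\in J$ holds the star of the blue
vertex $j$. Let $i\notin I$. The edges $a_{ij}$ with $j\in J$ all occur in
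the array, necessarily in rows outside $I$. Two of them occur in the same
row, which therefore holds the star of the red vertex $i$. Thus the five
rows hold the five red stars, in some order $\rho$. In the same way the
columns hold the blue stars, in some order $\sigma$. The only possible
entry of the cell $(i,j)$ is then $a_{\rho(i)\sigma(j)}$, and so
$x=t_{\rho\sigma}$.
\end{proof}

\begin{theorem}\label{thm:concrete}
The tensor product of the finite concrete logics $E$ and $F$ is not an
interval effect algebra. In particular its states are not
order-determining.
\end{theorem}

\begin{proof}
We first show that $N=N_0\setminus T$ satisfies (A1) and (A2). The former
holds because all the members of $N$ have $25$ terms. Let $x+z$, $y+z$ and
$x+w$ be in $N$. Then $y+w\in N_0$, and one of $y$ and $w$ has at least
$13$ terms. If $y+w$ were in $T$ then, by (\ref{lem:arrays}), one of $y+z$
and $x+w$ would be in $T$. Hence $y+w\in N$.

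Given $a\in E$ and $b\in F$, choose families of atoms $A$, $A'$, $B$, $B'$
with sums $a$, $a'$, $b$, $b'$. Write $A\times B$ for the sum in $M$ of all
the pairs formed from $A$ and $B$. If $\tilde A$ is any family of atoms
with sum $a$, then
\[\tilde A\times B+A'\times B+(A+A')\times B'\]
is a formal partition in which only five atoms of $F$ occur, so it belongs
to $N$. Hence $N$ is non-empty, $A\times B$ is an event, and
\[\beta(a,b)=(A\times B)^\perp\]
does not depend on $A$. Symmetrically, it does not depend on $B$. It
follows that $\beta$ is a bimorphism into $\Pi(N)$. By (\ref{prop:logic})
it sends no member of $T$ to a partition, and we conclude by
(\ref{prop:criterion}) and (\ref{lem:interval}).
\end{proof}

\section{Dimension effect algebras}\label{sec:dim}

A \emph{dimension effect algebra} is an interval $[0,u]$, where $u$ is an
order unit in an unperforated partially ordered abelian group with Riesz
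interpolation. All MV-algebras are examples. We begin with the chains
$C_n$, regarded as subalgebras of $[0,1]$, in whose tensor products with
graph logics there is little room for cancellation.

\begin{lemma}\label{lem:chain}
Let $\Gamma$ have degree $k>2n$. Then $N(C_n,\Gamma)$ is admissible. If $x$
and $y$ are distinct events with $x^\perp=y^\perp$, they differ on two
edges that have a common vertex.
\end{lemma}

\begin{proof}
A partition in $C_n$ has at most $n$ non-zero terms. Let $x+z=\hat\alpha$,
$y+z=\hat\beta$ and $x+w=\hat\gamma$, and put
$\delta=\beta+\gamma-\alpha$. The value of $y+w$ on the edge $st$ is
$\delta_s+\delta_t$, which is therefore non-negative. If $\delta_s<0$ then
$\delta$ is positive at all the $k$ neighbours of $s$, whereas it is
positive at no more than $2n$ vertices. Hence $\delta$ is a partition in
$C_n$ and $y+w=\hat\delta$. This proves (A2), and (\ref{lem:weighted})
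applies.

For the second assertion take $z\in x^\perp=y^\perp$. Then
$x-y=(x+z)-(y+z)$ has the form $\sum_s g_s\,\str(s)$, where $g$ is non-zero
and is supported on at most $2n$ vertices. A vertex in the support has at
least two neighbours outside it, and $x$ and $y$ differ on the edges
leading to them.
\end{proof}

We now need a graph logic in whose universal group there is a short
relation among disjoint edges. As in Greechie's construction of lattices
without states~\cite{Gr}, the relation comes from comparing two families of
blocks that cover nearly the same atoms.

\begin{lemma}\label{lem:cover}
For each $k\ge 5$ there is a graph $\Gamma$ of degree $k$ such that:
\begin{enumerate}
\item $L(\Gamma)$ is a concrete orthomodular lattice;
\item $a_0+b_0=a_1+b_1$ in $G(L(\Gamma))$, for four pairwise disjoint edges
$a_0$, $b_0$, $a_1$, $b_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p>2^k$ be a prime, and $D=\{1,2,4,\ldots,2^{k-1}\}\subseteq\ZZ/p$. Let
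$\Gamma_0$ have a red and a blue copy of $\ZZ/p$ as its vertices, the red
$x$ being joined to the blue $y$ when $x-y\in D$. A sum of two members of
$D$ determines its summands up to order, so $\Gamma_0$ has no $4$-cycles.
It has a hexagon $0,2,1,5,3,4$, starting from a blue vertex, and the
translate of this hexagon by $4$ is disjoint from it. Choose an edge $a$ of
the first hexagon and an edge $b$ of the second.

Let $\Gamma$ be the double cover of $\Gamma_0$, with sheets $0$ and $1$, in
which the lifts of $a$ and $b$ change sheet and the other edges do not. It
is bipartite of degree $k$ and has no $4$-cycles, so $L(\Gamma)$ is an
orthomodular lattice. Let $a_i$ and $b_i$ be the lifts of $a$ and $b$ whose
red end is in sheet $i$. These four edges are pairwise disjoint. The sum of
the $p$ red stars of sheet $0$, minus the sum of its $p$ blue stars, is
$a_0+b_0-a_1-b_1$. This proves~2.

Let $Y$ be a non-empty set of blue vertices of $\Gamma$, and $Z$ its set of
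neighbours. We claim that either $Z$ contains all the red vertices, or
$|Z|\ge|Y|+2$. Given this, Hall's condition still holds when the ends of
one edge, or of two disjoint edges, are deleted, and 1 follows from
(\ref{lem:matchings}).

To prove the claim we use the Cauchy--Davenport inequality, by which
\[|U+D|\ge\min(p,\,|U|+k-1)\]
for all non-empty $U\subseteq\ZZ/p$. Assume that $Z$ misses a red vertex
and that $|Z|\le|Y|+1$. Let $U$ be the image of $Y$ in $\Gamma_0$. Let $W$
be the set of vertices with both lifts in $Y$, and $R$ the set of vertices
with both lifts in $Z$. Then $W+D\subseteq R\neq\ZZ/p$, and
\[1\ge|Z|-|Y|=(|U+D|-|U|)+(|R|-|W|)\;.\]
Both brackets are non-negative, and the inequality above forces
$W=\emptyset$ and $U+D=\ZZ/p$. Hence $(p-|U|)+|R|\le 1$. In other words,
all the vertices of $\Gamma_0$, with at most one exception, have exactly
one lift in $Y\cup Z$. One of our two hexagons avoids the exception. Since
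$Z$ contains all the neighbours of $Y$, the lifts in $Y\cup Z$ of its
vertices form a hexagon in $\Gamma$. This is impossible, for exactly one
of its edges would change sheet.
\end{proof}

The positive direction rests on the fact that small elements do leave room
for cancellation. Scaling arguments of this kind go back at least
to~\cite{Gu,Pu}.

\begin{lemma}\label{lem:small}
Let $E$ and $F$ be effect algebras, and let $b_1,\ldots,b_r\in F$ have sum
$m\cdot 1$ in $G(F)$, where $m\ge 1$. There is $h\ge m$ such that, for
every $z\in E$ for which $hz$ is defined, the family $(z\otimes b_i)$ is
summable with sum $(mz)\otimes 1$.
\end{lemma}

\begin{proof}
In the free commutative monoid on $F$ we have an equation
\[[b_1]+\cdots+[b_r]+\sum_j p_j=m[1]+\sum_j q_j\;,\]
where each pair $\{p_j,q_j\}$ has the form $\{[c]+[d],\,[c\oplus d]\}$. Let
$h$ be the number of generators in this element, counted with multiplicity,
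and replace each $[b]$ by $z\otimes b$. The resulting family is summable,
because $z\otimes b\le z\otimes 1$ and $h(z\otimes 1)$ is defined. The
parts that come from $p_j$ and from $q_j$ have equal sums, and we cancel
them.
\end{proof}

\begin{theorem}\label{thm:dimension}
Let $E$ be a dimension effect algebra. The following are equivalent:
\begin{enumerate}
\item $E$ is flat;
\item $\kappa:E\otimes F\rightarrow E\boxtimes F$ is injective for every
finite concrete orthomodular lattice $F$;
\item $\pi(y)=0$ for every $n\ge 1$, every morphism
$\pi:E\rightarrow C_n$, and every $y\in E$ such that $y\oplus y$ is
defined.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\Rightarrow 2$) Concrete logics are interval effect algebras.

($2\Rightarrow 3$) Assume that $y\oplus y$ is defined and that
$\pi(y)\neq 0$, so that $n\ge 2$. Let $\Gamma$ be as in (\ref{lem:cover}),
with $k=2n+1$. In $E\otimes L(\Gamma)$ the elements
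\[z_i=(y\otimes a_i)\oplus(y\otimes b_i)\qquad(i=0,1)\]
are defined, because $(y\otimes 1)\oplus(y\otimes 1)$ is, and we have
$\kappa(z_0)=\kappa(z_1)$. Composing $\pi$ with the bimorphism of
(\ref{lem:weighted}) gives a morphism
$E\otimes L(\Gamma)\rightarrow\Pi(N(C_n,\Gamma))$ that sends $z_i$ to
$(\pi(y)(a_i+b_i))^\perp$. These two elements are distinct, by
(\ref{lem:chain}), since the four edges are pairwise disjoint. Hence
$z_0\neq z_1$.

($3\Rightarrow 1$) Let $E$ be the interval $[0,u]$ of the dimension group
$K$. By the Effros--Handelman--Shen theorem~\cite[Ch.\ 3]{Go}, $(K,u)$ is
the limit of a directed system of groups $\ZZ^{J_i}$, with $J_i$ finite and
the coordinatewise order, equipped with order units $u_i$ and connected by
positive homomorphisms that preserve them.

Let $F$ be an interval effect algebra, and $(a_l,b_l)$ a formal partition.
Its defining equation passes to $K\otimes_\ZZ G(F)$. Hence there is an
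index $i$ such that the $a_l$ come from $[0,u_i]$ and the equation already
holds in $\ZZ^{J_i}\otimes_\ZZ G(F)$. Split each $a_l$ into basis vectors
$e_j$ of $\ZZ^{J_i}$, and let $x_j$ be the image of $e_j$ in $E$. Let $B_j$
be the family of elements of $F$ that are now paired with $e_j$. Its sum in
$G(F)$ is $m_j\cdot 1$, where $m_j$ is the $j$th coordinate of $u_i$. Since
the elements $m_jx_j$ form a partition in $E$, by (\ref{prop:criterion}) it
suffices to prove, for each $j$, that
\begin{equation}\label{eq:block}
\bigoplus_{b\in B_j}x_j\otimes b=(m_jx_j)\otimes 1\;.
\end{equation}
If $m_j=1$ then $B_j$ is a partition, by (\ref{lem:interval}), and
(\ref{eq:block}) holds. So let $m_j\ge 2$, and let $h$ be given by
(\ref{lem:small}) for $B_j$. If $x_j$ is a sum of elements $z$ for which
$hz$ is defined, we obtain (\ref{eq:block}) by adding up the conclusions of
that lemma.

Assume that $x_j$ is not such a sum. Then for each $i'\ge i$ some
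coordinate function $\pi_{i'}$ of $\ZZ^{J_{i'}}$ is non-zero on the image
of $e_j$ and satisfies $\pi_{i'}(u_{i'})<h$. Take an ultrafilter on the
index set that contains all the final segments. Along it
$\pi_{i'}(u_{i'})$ has a constant value $n$, and the limit of the functions
$\pi_{i'}/n$ is a morphism $\pi:E\rightarrow C_n$ with $\pi(x_j)\neq 0$.
But $x_j\oplus x_j$ is defined because $m_j\ge 2$, and this contradicts~3.
\end{proof}

\begin{example}
Boolean algebras are flat, since in them $y\oplus y$ is defined only for
$y=0$. The real unit interval is flat, since it has no morphism into any
$C_n$. A finite MV-algebra is a product of chains $C_n$, and so it is flat
if and only if it is Boolean.
\end{example}

\begin{corollary}
There is a finite concrete orthomodular lattice $F$ such that
$C_2\otimes F$ has two distinct elements on which every additive map into
an abelian group, and in particular every state, takes the same value.
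\end{corollary}

\begin{proof}
Such a map induces a homomorphism on $G(C_2)\otimes_\ZZ G(F)$, so it agrees
on the elements $z_0$ and $z_1$ of the previous proof, taken with $y=1/2$.
\end{proof}

\section{Projection lattices}\label{sec:hilbert}

Let $H$ be a non-zero real or complex Hilbert space. Its lattice of
projections $\PH$ is a subalgebra of the unit interval in the group of
bounded self-adjoint operators. Its vector states are order-determining,
so it is an interval effect algebra.

In this section $\Gamma$ is the Petersen graph, whose vertices are the
two-element subsets of $\{1,\ldots,5\}$, joined when they are disjoint.
Its logic is Greechie's orthomodular lattice with $32$ elements. We verify
the properties of this well-known lattice that we need.

\begin{lemma}\label{lem:petersen}
$L(\Gamma)$ is an interval effect algebra, and there are pairwise disjoint
edges $e_1$, $e_2$, $e_3$ such that $2(e_1+e_2+e_3-1)=0$ in $G(L(\Gamma))$.
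\end{lemma}

\begin{proof}
Let $x$ be a family of edges with sum $1$ in $G(L(\Gamma))$. There is an
additive map from $L(\Gamma)$ to the free abelian group on the edges modulo
the differences of stars. Hence $x=\sum_s g_s\,\str(s)$, for integers $g_s$
with sum $1$, and $g_s+g_t\ge 0$ for each edge $st$. Suppose that $g_s<0$.
Then $g$ is at least $|g_s|$ at each of the three neighbours of $s$. The
other six vertices form a hexagon, so the sum of $g$ over them is
non-negative. The total sum of $g$ is then at least $2$, a contradiction.
Hence $x$ is a star, and (\ref{lem:interval}) applies.

Let $e_1$, $e_2$, $e_3$ be the three edges between subsets of
$\{1,2,3,4\}$. The sum of the stars of these six vertices, minus the sum of
the stars of the other four, is $2(e_1+e_2+e_3)$.
\end{proof}

\begin{lemma}\label{lem:operators}
$N(\PH,\Gamma)$ is admissible.
\end{lemma}

\begin{proof}
Let $x+z=\hat\alpha$, $y+z=\hat\beta$ and $x+w=\hat\gamma$, where $x$, $y$,
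$z$, $w$ assign positive operators to the edges. Fix vertices $s$ and $r$,
possibly equal, and put $m(t)=\beta_s\alpha_t\gamma_r$. Let $e=tt'$ be an
edge that avoids $s$ and $r$. From $0\le z(e)\le\beta_t+\beta_{t'}$ we get
$\beta_s z(e)=0$, and from $0\le x(e)\le\gamma_t+\gamma_{t'}$ we get
$x(e)\gamma_r=0$. Hence
\[m(t)+m(t')=\beta_s\,(x(e)+z(e))\,\gamma_r=0\;.\]
The graph obtained by deleting $s$ and $r$ is connected, since $\Gamma$ is
$3$-connected. It also contains an odd cycle, because $s$ and $r$ lie on a
common pentagon and the vertices outside a pentagon form another one.
Therefore $m(t)=0$ for all $t\neq s,r$. Now fixing $t$, and summing over
all $s\neq t$ and $r\neq t$, we obtain
\[(1-\beta_t)\,\alpha_t\,(1-\gamma_t)=0\;.\]
Let $p_t\le\alpha_t$ be the projection onto the closure of the range of
$\alpha_t(1-\beta_t)$, and let $q_t=\alpha_t-p_t$. The adjoint of the last
equation gives $p_t\le\gamma_t$. Also
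$q_t(1-\beta_t)=q_t\alpha_t(1-\beta_t)=0$, so $q_t\le\beta_t$. Thus
\[\delta_t=\beta_t+\gamma_t-\alpha_t=(\beta_t-q_t)+(\gamma_t-p_t)\]
is a sum of two projections. We have $\sum_t\delta_t=1$, and projections
that add up to $1$ are mutually orthogonal. Hence $\delta$ is a partition
in $\PH$, and $y+w=\hat\delta$. This proves (A2), and (\ref{lem:weighted})
applies.
\end{proof}

The remaining ingredient is a theorem of Vor\'a\v{c}ek and
Navara~\cite{VN}: a function from the lines of $\RR^3$ to $\ZZ/2$ whose sum
over every orthogonal triple is $1$ must be constant. By adding $1$ to the
function we see that the same holds if all these sums are $0$.

\begin{lemma}\label{lem:even}
If $\dim H\ge 3$ then some non-zero projection lies in $2G(\PH)$.
\end{lemma}

\begin{proof}
Identify $\RR^3$ with the real span of three orthonormal vectors of $H$,
and let $p$ be the projection onto the subspace of $H$ spanned by the first
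two. A homomorphism $G(\PH)\rightarrow\ZZ/2$ gives a function on the lines
of $\RR^3$ that has the same sum over all the orthogonal triples. This
function is constant, so the homomorphism vanishes on $p$. As this holds
for all such homomorphisms, $p\in 2G(\PH)$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
$\PH$ is flat if and only if $\dim H\le 2$. If $\dim H\ge 3$ then
$\PH\otimes L(\Gamma)$ is not an interval effect algebra.
\end{theorem}

\begin{proof}
Let $\dim H\ge 3$, and let $p$ be as in (\ref{lem:even}). By
(\ref{lem:petersen}) we have $p\boxtimes(e_1+e_2+e_3-1)=0$, so
\[(p,e_1),\quad(p,e_2),\quad(p,e_3),\quad(p',1)\]
is a formal partition. If the bimorphism of (\ref{lem:weighted}) sent it to
a partition then $pe_1+pe_2$ would be an event. We would have
$p\le\hat\alpha(e_1)$ and $p\le\hat\alpha(e_2)$ for some partition
$\alpha$. But these two projections are orthogonal, since $e_1$ and $e_2$
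are disjoint, and $p\neq 0$. Now apply (\ref{prop:criterion}).

If $\dim H=1$ then $\PH$ is Boolean, and hence flat. Let $\dim H=2$, and
let $F$ be an interval effect algebra. After splitting its first
coordinates into atoms, a formal partition involves finitely many distinct
pairs of atoms $\{q_j,q_j'\}$. Let $B_j$ and $B_j'$ be the families in $F$
that are paired with $q_j$ and $q_j'$. Any choice of one atom from each
complementary pair defines a two-valued state of $\PH$. Applying these
states to the first factor we find, by (\ref{lem:interval}), that any
choice of one of $B_j$ and $B_j'$ for each $j$ yields a partition in $F$.
By cancellation $B_j$ and $B_j'$ have the same sum $y_j$, and the $y_j$
form a partition. The image of the formal partition is thus obtained by
splitting terms in
\[\bigoplus_j\,\bigl((q_j\otimes y_j)\oplus(q_j'\otimes y_j)\bigr)
=\bigoplus_j 1\otimes y_j=1\;,\]
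so it is a partition.
\end{proof}

The three counterexamples have different causes. In (\ref{thm:hilbert}) the
cause is torsion in a universal group, and in (\ref{thm:dimension}) it is
an element that can be added to itself but cannot be cut into small pieces.
Theorem~(\ref{thm:concrete}) uses neither. For dimension effect algebras,
the theorem of~\cite{JP} says that $\kappa$ is an isomorphism when both
factors are of this kind, and (\ref{thm:dimension}) says exactly when the
hypothesis on the second factor can be dropped. We have not decided whether
$\kappa$ is an isomorphism when both factors are projection lattices of
Hilbert spaces of dimension at least three, or when both are only assumed
to have the Riesz decomposition property.

\end{document}
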